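# Twisted and Non-Twisted Deformed W-Algebras of Types ADE via Vertex Operators of $U_q(\widehat{\mathfrak g})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\mathfrak g$ of type A, D or E, we express the currents of the deformed W-algebra as traces of two level 1 vertex operators of $U_q(\widehat{\mathfrak g})$ and a twist matrix. The twist can be a torus element, a rotation of the affine Dynkin diagram, an operator-valued monodromy matrix, or a product of these. The rotations give positive energy modules in all twisted sectors.

## 1. Introduction

We study a relation between deformed W-algebras and quantum affine algebras. Let $\mathfrak g$ be a simple Lie algebra of type A, D or E, and let $\mathcal H$ be the sum of the irreducible integrable $U_q(\widehat{\mathfrak g})$-modules of level 1. Each fundamental module $V_i$ has vertex operators of types I and II for the standard coproduct,
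$$\Phi_i(z)\colon\mathcal H\otimes V_i(z)\to\mathcal H,\qquad \Psi_i(z)\colon\mathcal H\to V_i(z)\otimes\mathcal H .$$
The deformed W-algebra $\mathsf W_{q_1,q_2}(\mathfrak g)$ of Frenkel and Reshetikhin [FR1] has parameters with $q_1q_2q_3=1$, and we take $q_3=q^2$. The main result (Theorems 1 and 2) is that the suitably normalized currents
$$T_i(z)=\operatorname{tr}_{V_i}\big(L_i(z)\,\Psi_i(qq_1z)\,\Phi_i(z)\big)\tag{1.1}$$
satisfy all relations of this algebra for every *twist* $L$. Roughly, a twist is a group-like element of a completion of $U_q(\widehat{\mathfrak g})$ with operator coefficients. The examples are:

- torus elements, which generically give the Fock modules;
- rotations of the affine Dynkin diagram, which give twisted modules of positive energy;
- monodromy matrices of level 0 modules over a Borel subalgebra;
- products of the above.

Formula (1.1) was found by Bershtein and Gonin [BG2, Theorems 3 and 4] for $\mathfrak{sl}_2$ and a diagonal or antidiagonal scalar matrix $L$. They expected a version for $\mathfrak{sl}_n$ with any twist parameter. Such a version is known for $q_3=1$ [BG1]. For a twist parameter coprime to $n$, the corresponding Fock module of quantum toroidal $\mathfrak{gl}_1$ was built from vertex operators in [BG3]. Theorem 2 needs no coprimality and includes types D and E. Operator-valued twists appear to be new even for $\mathfrak{sl}_2$.

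Free field currents of $\mathsf W_{q_1,q_2}(\mathfrak g)$ are studied in [FR1, BP, As] and, as $qq$-characters, in [Ne, KP]. Trace formulas for $qq$-characters using toroidal $\mathfrak{gl}_1$ appear in [Li, BDKZ]. We derive the free field currents that we need, but do not claim their existence as new.

**Further development.** We do not treat non-simply-laced $\mathfrak g$. We prove generic irreducibility for torus twists only. We also do not address whether the currents $T_i$ generate the whole commutant of the screening operators.

**Our methods.** The proof in [BG2] checks the defining relation of the deformed Virasoro algebra. We use no presentation of the W-algebra.

The product $\Psi_i\Phi_i$ extends Miki's formula for $L$-operators [Mi]. On very negative weights it becomes an intertwiner for the Drinfeld coproduct (cf. [KT, DI]), whose trace is a free field current. Drinfeld currents, dressed as in [JKOS], are then the screening currents. The braid group carries this information to all weights. Finally, cyclicity of the trace shows that a relation valid for all torus twists is valid for all twists.

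**Plan of the paper.** Section 2 describes the modules and the vertex operators. Section 3 studies the product $\Psi_i\Phi_i$. Section 4 constructs the W-algebra modules.

## 2. Bosonization of $U_q(\widehat{\mathfrak g})$ and its vertex operators

Throughout, $q\in\mathbb C$ is transcendental and $q,q_1$ are multiplicatively independent. Put $q_2=q_1^{-1}q^{-2}$, $\varkappa=qq_1$, $\Gamma=q^{\mathbb Z}q_1^{\mathbb Z}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. We fix $\log q$ and $\log q_1$. This defines complex powers of elements of $\Gamma$.

Let $\alpha_j,\omega_j$ ($j\in I$) be the simple roots and fundamental weights, with $(\alpha_j,\alpha_j)=2$. Let $\theta$ be the highest root, and $Q\subset P$ the root and weight lattices. Put $C_{ij}(q)=[(\alpha_i,\alpha_j)]$, and let $\tilde C$ be the inverse matrix. An element $u$ of the torus $\mathbb T=\operatorname{Hom}(P,\mathbb C^\times)$ acts on weight $\lambda$ by the scalar $\lambda(u)$. We write $b^\nu$ for the operator acting on weight $\lambda$ by $b^{(\nu,\lambda)}$.

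**Quantum affine algebra.** The algebra $U=U_q(\widehat{\mathfrak g})$ has Chevalley generators $e_j,f_j,t_j^{\pm1}$, $j\in I\cup\{0\}$, with
$$\Delta e_j=e_j\otimes1+t_j\otimes e_j,\qquad\Delta f_j=f_j\otimes t_j^{-1}+1\otimes f_j .$$
The Drinfeld generators $x^\pm_{j,k},a_{j,n},K_j^{\pm1},\gamma^{\pm1/2}$ are those of [Be, Theorem 4.7]. In particular,
$$[a_{i,n},a_{j,m}]=\delta_{n+m,0}\,C_{ij}(q^n)\frac{[n]}n\frac{\gamma^n-\gamma^{-n}}{q-q^{-1}},\qquad[a_{i,n},x^\pm_{j,k}]=\pm C_{ij}(q^n)\frac{[n]}n\gamma^{\mp|n|/2}x^\pm_{j,k+n}.$$
The algebra is graded by weight and by degree. The element $x^\pm_{j,k}$ has weight $\pm\alpha_j$ and degree $k$, and $e_0$ has weight $-\theta$ and degree 1. Put $x_j^\pm(y)=\sum x^\pm_{j,k}y^{-k}$ and
$$\psi_j(y)=\sum_{m\ge0}\psi_{j,m}y^{-m}=K_je^{(q-q^{-1})\sum_{n>0}a_{j,n}y^{-n}},\qquad\varphi_j(y)=\sum_{m\ge0}\varphi_{j,-m}y^{m}=K_j^{-1}e^{-(q-q^{-1})\sum_{n>0}a_{j,-n}y^{n}}.$$

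We use the following formulas. See [Be, Proposition 5.3] and [JM, Theorem 3.1]; the generators in the latter differ by powers of $\gamma$.
$$\Delta a_{j,n}=a_{j,n}\otimes\gamma^{-|n|/2}+\gamma^{|n|/2}\otimes a_{j,n}+\cdots,\tag{2.1}$$
$$\Delta x^+_{j,k}=x^+_{j,k}\otimes1+\sum_{m=0}^{k}\gamma^{k-m/2}\psi_{j,m}\otimes x^+_{j,k-m}+\cdots\qquad(k\ge0),\tag{2.2}$$
$$\Delta x^-_{j,k}=1\otimes x^-_{j,k}+\sum_{m=0}^{-k}x^-_{j,k+m}\otimes\gamma^{k+m/2}\varphi_{j,-m}+\cdots\qquad(k\le0).\tag{2.3}$$
The omitted terms have weights $(-\eta,\eta)$, $(-\eta,\eta+\alpha_j)$ and $(-\eta-\alpha_j,\eta)$ respectively, where $\eta$ is a non-empty sum of simple roots. All tensor factors have degree $\geq0$ in (2.2) and degree $\le0$ in (2.3). The Drinfeld coproduct $\Delta^D$ is obtained by dropping the dots, allowing all $k\in\mathbb Z$, and summing over all $m\ge0$.

For $\nu\in P$, the automorphism $\tau_\nu$ fixes $a_{j,n}$ and $\gamma^{1/2}$ and sends
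$$x^\pm_{j,k}\mapsto x^\pm_{j,k\mp(\nu,\alpha_j)},\qquad K_j\mapsto\gamma^{-(\nu,\alpha_j)}K_j .$$
It commutes with $\Delta^D$.

Lusztig's operator $\mathsf B_j=T''_{j,1}$ acts on integrable modules and reflects weights. It is locally given by an element of the subalgebra generated by $e_j,f_j,t_j^{\pm1}$. By [Lu, 5.3.4], on a tensor product it equals
$$(\mathsf B_j\otimes\mathsf B_j)\Big(1+\sum_{n>0}c_nf_j^n\otimes e_j^n\Big),\qquad c_n\in\mathbb C.\tag{2.4}$$

**Fock modules.** Let $\mathcal F=\mathbb C[a_{j,-n}]_{n>0}$. By [FJ], $\mathcal H=\bigoplus_{\lambda\in P}\mathcal H_\lambda$ with $\mathcal H_\lambda=\mathcal F\otimes e^\lambda$, and each coset of $Q$ gives one irreducible module $V(\Lambda)$. The action is $\gamma=q$, $K_j=q^{\partial_j}$ and
$$x_j^\pm(y)=\exp\Big(\pm\sum_{n>0}\frac{q^{\mp n/2}}{[n]}a_{j,-n}y^n\Big)\exp\Big(\mp\sum_{n>0}\frac{q^{\mp n/2}}{[n]}a_{j,n}y^{-n}\Big)e^{\pm\alpha_j}y^{1\pm\partial_j}.\tag{2.5}$$
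Here $\partial_j$ acts on weight $\lambda$ by $(\alpha_j,\lambda)$, and $e^{\pm\alpha_j}$ belong to a twisted group algebra of $Q$. Put $|\lambda\rangle=1\otimes e^\lambda$, with dual covector $\langle\lambda|$. The *energy* on $\mathcal H_\lambda$ is the oscillator degree plus $(\lambda,\lambda)/2$. An element of $U$ of degree $d$ lowers it by $d$.

For $\nu\in P$ there is an invertible operator $\sigma_\nu$ mapping $\mathcal H_\lambda$ to $\mathcal H_{\lambda+\nu}$ and commuting with all $a_{j,n}$ and $e^{\pm\alpha_j}$. It is unique up to a scalar on each coset, and $\sigma_\nu x\sigma_\nu^{-1}=\tau_\nu(x)$.

**Fundamental modules.** On level 0 modules put $p_{j,n}=\frac n{[n]}a_{j,n}$ and $p_{j,0}=\partial_j$, so that
$$[p_{j,n},x^\pm_{l,k}]=\pm C_{jl}(q^n)\,x^\pm_{l,k+n}.\tag{2.6}$$
Let $V_i$ be the fundamental module whose highest vector $v_i$ satisfies $p_{j,n}v_i=\delta_{ij}v_i$. In $V_i(z)$, the action of elements of degree $d$ is multiplied by $z^d$. For $\mathbf i=(i_1,\dots,i_k)$ put
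$$V_{\mathbf i}(\mathbf z)=V_{i_k}(z_k)\otimes\dots\otimes V_{i_1}(z_1).$$
Denote its action by $\rho_{\mathbf z}$ and its highest vector by $v_{\mathbf i}$. We quote two facts [FR2, FM].

- **(F1)** The joint eigenvalues of the $p_{j,n}$ are integer combinations of the sequences $(q^mz_a)^n$, with $|m|$ bounded in terms of $\mathbf i$.
- **(F2)** $V_{\mathbf i}(\mathbf z)$ is irreducible if $z_a/z_b\notin q^{\mathbb Z}$ for all $a\ne b$.

**Lemma 2.1.** *For each $\mathbf i$ there is $R$ such that the sequences $n\mapsto p_{j,n}$ and $n\mapsto x^\pm_{j,n}$ on $V_{\mathbf i}(\mathbf z)$ satisfy the linear recurrence with characteristic polynomial $\prod_a\prod_{|m|\le R}(X-q^mz_a)^R$.*

*On $V_i$ we have $p_{j,n}=\sum_{b\in q^{\mathbb Z}}b^nN_{j,b}(n)$, where the $N_{j,b}$ are polynomials with commuting coefficients. Their constant terms are diagonalizable with integer eigenvalues, and their other coefficients are nilpotent.*

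*Proof.* The recurrence is polynomial in $\mathbf z$, so we may take $\mathbf z$ generic, provided $R$ does not depend on $\mathbf z$. By (2.6), $\operatorname{ad}p_{j,\pm1}$ shifts the index of $x^\pm_{j,k}$. Hence $x^\pm_{j,k}=\sum_bb^kX^\pm_{j,b}(k)$, with polynomials $X^\pm_{j,b}$ of bounded degree. The leading coefficient of $X^\pm_{j,b}$ is an eigenvector of $\operatorname{ad}p_{j,n}$ with eigenvalue $\pm(q^n+q^{-n})b^n$. By (F1), $b=q^mz_a$ with $|m|$ bounded.

By (F2), the module is spanned by the vectors $X^-_{l_1,b_1}(k_1)\cdots X^-_{l_r,b_r}(k_r)v_{\mathbf i}$. On such a vector $p_{j,n}$ acts as
$$\sum_{a:\,i_a=j}z_a^n-\sum_sC_{jl_s}(q^n)\,b_s^n\cdot(\text{substitution }k_s\mapsto k_s+n).$$
This gives the recurrence and the claim about constant terms. Nilpotency follows from (F1). ∎

For $\mathbf b\in\Gamma^k$ and formal variables $\zeta_a$, write $\mathbf be^\zeta=(b_1e^{\zeta_1},\dots,b_ke^{\zeta_k})$. A *jet module* is a finite direct sum of modules $V_{\mathbf i}(\mathbf be^\zeta)$, each taken modulo a power of the ideal $(\zeta_1,\dots,\zeta_k)$. The case $k=0$ is allowed. The next construction is in the spirit of [GTL].

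**Lemma 2.2.** *Every jet module carries commuting operators $\Theta_\nu$, $\nu\in P$, compatible with direct sums and truncation. They lie in the image of $U$, preserve weights, and satisfy*
$$\Theta_{\nu+\nu'}=\Theta_\nu\Theta_{\nu'},\qquad\Theta_\nu x\Theta_\nu^{-1}=\tau_\nu(x),\qquad\Theta_\nu v_{\mathbf i}=\prod_a(b_ae^{\zeta_a})^{-(\nu,\omega_{i_a})}v_{\mathbf i}.$$

*Proof.* By Lemma 2.1, $p_{j,n}$ and $x^\pm_{j,n}$ are finite sums of terms $b^nn^rX$ with $b\in\Gamma$ and $X$ in the image of $U$. Extend these sums to complex $n$. Relation (2.6) persists, because $\log$ is additive on $\Gamma$. Put $\ell_j=\partial_np_{j,n}|_{n=0}$. Since $C_{jl}(q^n)$ is even in $n$, we get $[\ell_j,x^\pm_{l,k}]=\pm(\alpha_j,\alpha_l)\,\partial_kx^\pm_{l,k}$. So $\Theta_\nu=\exp(-\sum_j(\nu,\omega_j)\ell_j)$ has all the stated properties. ∎

On $V_i(z)$, the automorphism $\tau_\nu$ is implemented by $\Theta_\nu(z)=z^{-\nu}\,\Theta_\nu|_{V_i}$.

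**Vertex operators.** Consider intertwiners $A\colon\mathcal H\otimes V_{\mathbf i}(\mathbf z)\to V_{\mathbf j}(\mathbf w)\otimes\mathcal H$ whose matrix elements are formal series in the spectral parameters. For a vector $v$ of $V_{\mathbf i}$ and a covector $v'$ of $V_{\mathbf j}$, the *entry* $A_{v',v}$ is a series of operators on $\mathcal H$. Let $A^\circ$ be the entry between the highest vector and the highest covector.

**Lemma 2.3.** *There is a product $\Pi$ of factors $z_a-q^mz_b$ and $w_a-q^mw_b$, $a\ne b$, such that every entry of $\Pi A$ is a finite sum of terms $r(\mathbf z,\mathbf w)\,xA^\circ x'$. Here $x,x'\in U$ and $r$ is a Laurent polynomial. If $\mathbf i$ and $\mathbf j$ have length at most 1, then $\Pi=1$.*

*Proof.* The *depth* of a weight vector or covector is the height of the difference between the highest weight and its weight. For $k\le0$, insert (2.3) into the intertwining relation. This expresses $A_{v',\,x^-_{j,k}v}$ through terms $r\,xA_{v_1',v_1}x'$ in which $v_1'$ and $v_1$ are no deeper than $v'$ and $v$. For $k\geq0$, formula (2.2) does the same for $A_{v'x^+_{j,k},\,v}$.

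Consider the $\mathbb C[\mathbf z^{\pm1}]$-module spanned by the vectors of positive depth, modulo all $x^-_{j,k}v$ with $k\le0$. By (F2) and Lemma 2.1, its fibre vanishes at every point with no ratio in $q^{\mathbb Z}$. It is finitely generated, so it is killed by a product of factors $z_a-q^mz_b$. The same holds for covectors. Induction on the sum of the two depths finishes the proof. ∎

Put $a^*_{i,n}=\sum_j\tilde C_{ij}(q^n)a_{j,n}$.

**Proposition 2.4.** *There are intertwiners $\Phi_i(z)\colon\mathcal H\otimes V_i(z)\to\mathcal H$ and $\Psi_i(w)\colon\mathcal H\to V_i(w)\otimes\mathcal H$ with*
$$\Phi_i^\circ(z)=\exp\Big(\sum_{n>0}\frac{q^{n/2}}{[n]}a^*_{i,-n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{q^{n/2}}{[n]}a^*_{i,n}z^{-n}\Big)\sigma_{\omega_i}(-z)^{\omega_i},$$
$$\Psi_i^\circ(w)=\exp\Big(-\sum_{n>0}\frac{q^{-n/2}}{[n]}a^*_{i,-n}w^n\Big)\exp\Big(\sum_{n>0}\frac{q^{-n/2}}{[n]}a^*_{i,n}w^{-n}\Big)(-w)^{-\omega_i}\sigma_{\omega_i}^{-1}.$$

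*Proof.* Let $\Lambda$ be dominant of level 1, let $m_j=\langle\alpha_j^\vee,\Lambda\rangle$, and let $V$ be a fundamental module. By [DJO], a non-zero weight vector $v\in V$ with $e_j^{m_j+1}v=0$ for all $j\in I\cup\{0\}$ gives non-zero intertwiners from $V(\Lambda+\operatorname{wt}v)$ to the completions of $V(\Lambda)\otimes V$ and $V\otimes V(\Lambda)$.

Such a vector exists. Let $\varpi$ be the level 0 fundamental weight of $V$. The extremal weight crystal $B(\varpi)$ is the affinization of the crystal of $V$ [Ka1]. By [Ka2, Theorem 3.3], $B(\Lambda+\varpi)$ embeds in $B(\Lambda)\otimes B(\varpi)$. It is a highest weight crystal, since its level is positive. Its highest element is $u_\Lambda\otimes b$ with $\varepsilon_j(b)\le m_j$ for all $j$. Take for $v$ the vector of the upper global basis labelled by $b$.

The choice $V=V_i$ gives $\Psi_i$. The dual of $V_i$ is again fundamental, and it gives $\Phi_i$. By Lemma 2.3, $\Phi_i^\circ$ and $\Psi_i^\circ$ are non-zero on every $V(\Lambda)$. Formula (2.1) gives
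$$[a_{j,n},\Phi_i^\circ]=\delta_{ij}q^{|n|/2}\tfrac{[n]}nz^n\Phi_i^\circ,\qquad[a_{j,n},\Psi_i^\circ]=-\delta_{ij}q^{-|n|/2}\tfrac{[n]}nw^n\Psi_i^\circ .$$
This determines both operators up to a scalar on each $\mathcal H_\lambda$. By (2.2) and (2.3), $\Phi^\circ_i$ commutes with $x^+_{j,k}$ for $k\ge0$, and $\Psi^\circ_i$ commutes with $x^-_{j,k}$ for $k\le0$. In view of (2.5), the scalars are therefore proportional on each coset to $(-z)^{(\omega_i,\lambda)}$ and $(-w)^{-(\omega_i,\lambda)}$. It remains to rescale on each coset. ∎

## 3. Relations for vertex operators

### 3.1 Products

Put $\beta_i(x)=\exp(-\sum_{n>0}\tilde C_{ii}(q^n)x^n/n)$. The highest entry of $\beta_i(z/w)\Psi_i(w)\Phi_i(z)$ is a normally ordered exponential. By Lemma 2.3, we may therefore substitute $w=\varkappa z$ in all entries. We obtain an intertwiner
$$\mathcal L_i(z)=\beta_i(z/w)\Psi_i(w)\Phi_i(z)\big|_{w=\varkappa z}\colon\ \mathcal H\otimes V_i(z)\to V_i(\varkappa z)\otimes\mathcal H .$$
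We view it as an element of $\operatorname{End}V_i\otimes\operatorname{Hom}(\mathcal H,\mathcal H((z)))$. Its coefficient of $z^{-n}$ lowers the energy by $n$. Its highest entry is $Y_i(z)\varkappa^{-\omega_i}$, where $Y_i(z)={:}\exp\sum_{n\ne0}y_{i,n}z^{-n}{:}$ and
$$y_{i,-n}=\frac{q^{n/2}(1-q_1^n)}{[n]}a^*_{i,-n},\qquad y_{i,n}=-\frac{q^{n/2}(1-q_2^n)}{[n]}a^*_{i,n}\qquad(n>0).$$
We have
$$f_{ij}(z'/z)\,Y_i(z)Y_j(z')={:}Y_i(z)Y_j(z'){:},\qquad f_{ij}(x)=\exp\sum_{n>0}\frac{q^n(1-q_1^n)(1-q_2^n)}n\tilde C_{ij}(q^n)x^n.\tag{3.1}$$
Define
$$\mathcal L_{\mathbf i}(\mathbf z)=\prod_{a<b}f_{i_ai_b}(z_b/z_a)\cdot\mathcal L_{i_1}(z_1)\cdots\mathcal L_{i_k}(z_k),$$
where each factor acts in its own space $V_{i_a}$.

**Proposition 3.1.** *The operator $\mathcal L_{\mathbf i}(\mathbf z)$ is an intertwiner $\mathcal H\otimes V_{\mathbf i}(\mathbf z)\to V_{\mathbf i}(\varkappa\mathbf z)\otimes\mathcal H$. For some product $\Pi$ of factors $z_a-q^mz_b$, the entries of $\Pi\mathcal L_{\mathbf i}(\mathbf z)$ map $\mathcal H$ to $\mathcal H((z_1,\dots,z_k))$.*

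*Proof.* It is a scalar multiple of a composition of intertwiners. Its highest entry is normally ordered by (3.1). Apply Lemma 2.3. ∎

### 3.2 Reflections

**Proposition 3.2.** *The function $G_\lambda(u)=\langle\lambda|\operatorname{tr}(u\varkappa^\lambda\mathcal L_{\mathbf i}(\mathbf z))|\lambda\rangle$ depends only on $\lambda$ modulo $Q$. The function $G_0$ is invariant under the Weyl group of $\mathfrak g$.*

*Proof.* Let $s_j$ be the simple reflections. The reflection $s_0$ acts on $P$ by $\lambda\mapsto s_\theta\lambda+\theta$, and on $\mathbb T$ by $s_\theta$. Fix $j\in I\cup\{0\}$. Comparing energies, we see that one of $\lambda$ and $s_j\lambda$, say $\lambda$, satisfies $f_j|\lambda\rangle=0$ and $\langle\lambda|e_j=0$. Also, $\mathsf B_j|\lambda\rangle$ is proportional to $|s_j\lambda\rangle$.

The intertwiner $\mathcal L_{\mathbf i}$ commutes with $\mathsf B_j$. The terms with $n>0$ in (2.4) kill the vectors $|\lambda\rangle\otimes v$ and the covectors $v'\otimes\langle\lambda|$. So the matrices $M_\lambda=\langle\lambda|\mathcal L_{\mathbf i}|\lambda\rangle$ satisfy
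$$M_{s_j\lambda}\,\rho_{\mathbf z}(\mathsf B_j)=\rho_{\varkappa\mathbf z}(\mathsf B_j)\,M_\lambda .$$
For $j\ne0$ the two operators $\mathsf B_j$ coincide. For $j=0$ we have $\rho_{\varkappa\mathbf z}(\mathsf B_0)=\rho_{\mathbf z}(\mathsf B_0)\varkappa^\theta$. Taking traces gives $G_{s_j\lambda}(u)=G_\lambda(s_ju)$ in both cases. Translations by $Q$ are products of the $s_j$ that act trivially on $\mathbb T$, and both claims follow. ∎

### 3.3 Limit to the Drinfeld coproduct

For $\nu\in P$ put
$$\mathcal L_i^\nu(z)=(\Theta_\nu(\varkappa z)\otimes\sigma_\nu)^{-1}\,\mathcal L_i(z)\,(\sigma_\nu\otimes\Theta_\nu(z)).$$
Its highest entry does not depend on $\nu$. By cyclicity of the trace,
$$\sigma_\nu^{-1}\operatorname{tr}(u\varkappa^\nu\mathcal L_i(z))\,\sigma_\nu=\operatorname{tr}(u\mathcal L_i^\nu(z)).\tag{3.2}$$
We write $\nu\ll0$ if all $(\nu,\alpha_j)$ are sufficiently negative.

**Proposition 3.3.** *Each matrix element of $\mathcal L^\nu_i(z)$ is constant for $\nu\ll0$. The limit $\mathcal L_i^D(z)$ is an intertwiner for $\Delta^D$, and $(\mathcal L^D_i)^\nu=\mathcal L^D_i$ for all $\nu\in P$.*

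*Proof.* The operator $\mathcal L_i^\nu$ intertwines $\Delta^\nu(x)=(\tau_\nu\otimes\tau_\nu)^{-1}\Delta(\tau_\nu x)$. Fix a Drinfeld generator $x$. For $\nu\ll0$, one of (2.1)–(2.3) applies to $\tau_\nu x$.

The map $\tau_\nu^{-1}$ adds $(\nu,\eta)$ to the degree of an element of weight $\eta$. Recall the weights and degrees of the omitted terms. They show that $\Delta^\nu(x)-\Delta^D(x)$ is a sum of terms $x'\otimes x''$ with $\deg x'\ge N$ and $\deg x''\le-N$, where $N$ is as large as we like for $\nu\ll0$. For large $N$, these terms kill a given vector of $\mathcal H\otimes V_i$ and a given covector of $V_i\otimes\mathcal H$.

So each matrix element of the relation $\mathcal L_i^\nu\Delta^D(x)=\Delta^D(x)\mathcal L_i^\nu$ holds for $\nu\ll0$. It involves finitely many terms, with coefficients independent of $\nu$. The induction of Lemma 2.3 now expresses any matrix element of $\mathcal L^\nu_i$ through those of the highest entry, by one formula valid for all $\nu\ll0$. Hence the limit exists and intertwines $\Delta^D$. The last claim follows from $(\mathcal L_i^{\nu'})^\nu=\mathcal L_i^{\nu+\nu'}$. ∎

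## 4. Realization of the (twisted) deformed W-algebra

### 4.1 Deformed W-algebra

**Free fields.** By (3.1), the $y_{j,n}$ generate the Heisenberg algebra of [FR1], whose parameters $(q,t)$ are our $(q_1^{1/2},q_2^{-1/2})$. Its Fock module $\mathcal F_u$, $u\in\mathbb T$, is the space $\mathcal F$ with the fields $\omega_j(u)Y_j(z)$. Up to rescaling $y$, the oscillator parts of the screening currents are
$$S_j^{(a)}(y)=\sum_mS^{(a)}_{j,m}y^{-m}={:}\exp\sum_{n\ne0}\frac{\sum_lC_{jl}(q^n)\,y_{l,n}}{1-q_a^{-n}}\,y^{-n}{:}\qquad(a=1,2).$$
For $\{a,b\}=\{1,2\}$, the screening operator is defined on $\mathcal F_u$ when $\alpha_j(u)=q_a^{-m}q_b^{-1}$ with $m\in\mathbb Z$. It is then $S^{(a)}_{j,m}\colon\mathcal F_u\to\mathcal F_{uq_b^{\alpha_j}}$. The algebra $\mathsf W_{q_1,q_2}(\mathfrak g)$ consists of those normally ordered polynomials in shifts of the $Y_j^{\pm1}$ and their derivatives which commute with the screening operators.

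For $h\in\operatorname{End}V_i$ write $\mathsf t(h)=\operatorname{tr}(h\mathcal L^D_i(z))$, and define
$$\mathcal T_i(z;u)=\mathsf t(u)|_{\mathcal H_0}.$$
Identify $\mathcal H_\lambda$ with $\mathcal F$ by $\sigma_\lambda$. Formula (3.2) and Proposition 3.3 give
$$\mathsf t(u\varkappa^\lambda)|_{\mathcal H_\lambda}=\mathcal T_i(z;u)=\lim_{\nu\ll0}\operatorname{tr}(u\varkappa^\nu\mathcal L_i(z))|_{\mathcal H_\nu}.\tag{4.1}$$

**Proposition 4.1.** *The field $\mathcal T_i(z;u)$ belongs to $\mathsf W_{q_1,q_2}(\mathfrak g)$. The field $\omega_i(u)^{-1}\mathcal T_i(z;u)$ is a polynomial in the $\alpha_j(u)^{-1}$ with constant term $Y_i(z)$. If $\omega_i$ is minuscule, then $\mathcal T_i$ is the normally ordered $q$-character of $V_i$, as in [FR1].*

*Proof.* Suppose $h$ commutes with all $p_{l,m}$. The intertwining relation for $a_{j,n}$ gives
$$[a_{j,n},\mathsf t(h)]=(q^{|n|/2}-q^{-|n|/2}\varkappa^n)\,\mathsf t(h\rho_z(a_{j,n})).\tag{4.2}$$
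These relations determine the operators $\mathsf t(h)|_{\mathcal H_0}$ from their vacuum matrix elements. Hence, with $M=\langle0|\mathcal L_i^D|0\rangle$,
$$\mathcal T_i(z;u)=\operatorname{tr}_{V_i}\Big(uM\;{:}\exp\sum_{j,\;n\ne0}p_{j,-n}\,y_{j,n}z^{-n}{:}\Big).$$
By Lemma 2.1, this is a finite sum of normally ordered products of the $Y_j(q^mz)^{\pm1}$ and their derivatives. The highest weight space contributes $\omega_i(u)Y_i(z)$.

If $\omega_i$ is minuscule, the weight spaces are lines, so $\mathcal T_i$ is a combination of the monomials of the $q$-character. By (4.1) and Proposition 3.2, $\operatorname{tr}(uM)$ is Weyl invariant. So all the coefficients equal 1.

It remains to check the screening operators. Fix $j$ and drop it from the notation. Write $\mathcal L=\mathcal L^D_i(z)$, $\rho=\rho_{\varkappa z}$ and $\rho'=\rho_z$. The intertwining relations for $x^\pm$ read
$$\mathcal L\,x^+(y)+\mathcal L\,\psi(q^{-1/2}y)\,\rho(x^+(q_1y))=\rho(x^+(y))\,\mathcal L+\rho(\psi(y))\,x^+(y)\,\mathcal L,\tag{4.3}$$
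$$\mathcal L\,\rho'(x^-(y))+\mathcal L\,x^-(y)\,\rho'(\varphi(y))=x^-(y)\,\mathcal L+\rho'(x^-(q_2y))\,\varphi(q^{-1/2}y)\,\mathcal L.\tag{4.4}$$
Put
$$D_+(y)=\exp\Big(-(q-q^{-1})\sum_{n>0}\frac{q^{n/2}a_ny^{-n}}{1-q_1^{-n}}\Big),\qquad D_-(y)=\exp\Big((q-q^{-1})\sum_{n>0}\frac{q^{-n/2}a_{-n}y^n}{1-q_2^n}\Big).$$
By (2.5),
$$\tilde S_+(y):=x^+(y)D_+(y)=S^{(1)}(y/q)\,e^\alpha y^{1+\partial},\qquad\tilde S_-(y):=D_-(y)x^-(y)=S^{(2)}(q_2y)\,e^{-\alpha}y^{1-\partial}.$$
The definitions and (4.2) give
$$\psi(q^{-1/2}y)D_+(y)=KD_+(q_1y),\qquad\mathsf t(u\rho(\psi(y)))\,D_+(y)=D_+(y)\,\mathsf t(uq^\alpha),$$
$$D_-(y)\varphi(q^{-1/2}y)=K^{-1}D_-(q_2y),\qquad D_-(y)\,\mathsf t(u\rho'(\varphi(y)))=\mathsf t(uq^{-\alpha})\,D_-(y).$$
Apply $\operatorname{tr}(u\,\cdot\,)D_+(y)$ to (4.3), and $D_-(y)\operatorname{tr}(u\,\cdot\,)$ to (4.4). With $H_+(y)=\mathsf t(u\rho(x^+(y)))D_+(y)$ and $H_-(y)=D_-(y)\mathsf t(u\rho'(x^-(y)))$, we get
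$$\mathsf t(u)\tilde S_+(y)-\tilde S_+(y)\mathsf t(uq^\alpha)=H_+(y)-\alpha(u)^{-1}H_+(q_1y)K,$$
$$\mathsf t(uq^{-\alpha})\tilde S_-(y)-\tilde S_-(y)\mathsf t(u)=K^{-1}H_-(q_2y)-\alpha(u)H_-(y).$$
Restrict to $\mathcal H_0$ and take the coefficient of $y^{1-m}$. The first right-hand side vanishes if $\alpha(uq^\alpha)=q_1^{-m}q_2^{-1}$, and the second if $\alpha(u)=q_2^{-m}q_1^{-1}$. By (4.1), both cases say that
$$\mathcal T_i(z;uq_b^\alpha)\,S^{(a)}_m=S^{(a)}_m\,\mathcal T_i(z;u)\qquad\text{whenever }\alpha(u)=q_a^{-m}q_b^{-1}.\qquad∎$$

**Modules.** We describe modules through operator products, in the manner of the deformed chiral algebras of [FR1]. Let $\mu\in P/Q$, and let $T_i(z)\in z^{(\mu,\omega_i)}\operatorname{Hom}(M,M((z)))$ be currents on a vector space $M$. Put $T_\varnothing=1$ and
$$T_{\mathbf i}(\mathbf z)=\prod_{a<b}f_{i_ai_b}(z_b/z_a)\cdot T_{i_1}(z_1)\cdots T_{i_k}(z_k).$$
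Call the currents *local* if each $T_{\mathbf i}$, multiplied by some product $\Pi$ of factors $z_a-q^mz_b$, maps $M$ to $\prod_az_a^{(\mu,\omega_{i_a})}M((z_1,\dots,z_k))$.

For local currents, substitute $\mathbf z=z\mathbf be^\zeta$ with $\mathbf b\in\Gamma^k$ in $\Pi T_{\mathbf i}$, divide by $\Pi$, and expand in the region $|\zeta_1|\gg\dots\gg|\zeta_k|$. The coefficients of the monomials in $\zeta$ are the *fused fields*. Each of them involves finitely many Taylor coefficients of $\Pi T_{\mathbf i}$. The currents $\mathcal T_i$ are local, as the proof of Theorem 1 shows.

**Definition 4.1.** A *$\mu$-twisted $\mathsf W_{q_1,q_2}(\mathfrak g)$-module* is a space with local currents as above, subject to the following condition. Its fused fields satisfy every linear relation with constant coefficients that the fused fields of the $\mathcal T_i(z;u)$ satisfy for all $u$. For $\mu=0$ we say *non-twisted*.

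The symmetry of $T_{\mathbf i}$, the orders of its poles and its residues are all expressed by such relations. For $\mathfrak{sl}_2$, a module therefore satisfies
$$f(w/z)T(z)T(w)-f(z/w)T(w)T(z)=-\frac{(1-q_1)(1-q_2)}{1-q_3^{-1}}\sum_{r\in(\mu,\omega_1)+\mathbb Z}(q_3^{-r}-q_3^r)(w/z)^r.\tag{4.5}$$
This is the defining relation of the deformed Virasoro algebra [SKAO] or of its twisted form [Sh]. For $\mathfrak{sl}_n$ one gets the quadratic relations of [FF] in the same way.

**Representation.**

**Theorem 1.** *For every $u\in\mathbb T$ and $\lambda\in P$, the currents*
$$T_i(z)=\operatorname{tr}_{V_i}(u\varkappa^\lambda\mathcal L_i(z))$$
*make $\mathcal H_\lambda$ a non-twisted $\mathsf W_{q_1,q_2}(\mathfrak g)$-module. For $u$ outside a countable union of hypersurfaces, it is irreducible and isomorphic to $\mathcal F_u$ with the currents $\mathcal T_i(z;u)$.*

*Proof.* Let $\mathcal A$ be the graded free algebra on the modes of the currents. It acts on $\mathcal H_\lambda$ and on $\mathcal F_u$. For $a\in\mathcal A$, Proposition 3.2 shows that $\langle\lambda|a|\lambda\rangle$ depends only on $\lambda$ modulo $Q$. This number involves finitely many matrix elements of the currents. Taking $\lambda\ll0$ in its coset and using (4.1), we get
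$$\langle\lambda|a|\lambda\rangle=\langle0|a|0\rangle_{\mathcal F_u}.\tag{4.6}$$

Consider the pairing $(a,a')\mapsto\langle0|aa'|0\rangle$ between $\mathcal A_n$ and $\mathcal A_{-n}$. Its rank is at most the dimension $d_n$ of the degree $n$ part of $\mathcal F$. Rescale each current by $\omega_i(u)^{-1}$. The pairing becomes polynomial in the $\alpha_j(u)^{-1}$, and at the origin the currents become $Y_i(z)$.

At the origin the rank is $d_n$. Indeed, by (3.1) the coefficients of ${:}Y_{i_1}(z_1)\cdots Y_{i_k}(z_k){:}\,|0\rangle$ lie in $\mathcal A|0\rangle$. They span $\mathcal F$ because $q_1$ is not a root of unity. The same holds for covectors because $q_2$ is not a root of unity.

So for generic $u$ the rank is $d_n$ for all $n$. By (4.6), both modules are then generated by their vacuum vectors, and their graded duals by the vacuum covectors. Hence they are irreducible, and $a|\lambda\rangle\mapsto a|0\rangle$ is an isomorphism.

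By Proposition 3.1, the currents on $\mathcal H_\lambda$ are local. The lower bounds on the exponents depend on the degree of the vector but not on $u$. These bounds, and all linear relations among fused fields, are polynomial conditions on $u$. They pass from either module to the other for generic $u$, and hence for all $u$. ∎

### 4.2 Twisted deformed W-algebra

Let $N$ be a vector space, let $\mu\in P/Q$, and let $L_i(z)\in z^{(\mu,\omega_i)}\operatorname{End}(V_i\otimes N)((z))$ for $i\in I$. Put $L_\varnothing=1$ and $L_{\mathbf i}(\mathbf z)=L_{i_1}(z_1)\cdots L_{i_k}(z_k)$. If $J$ is a jet module, the operators $L_{\mathbf i}(z\mathbf be^\zeta)$ on its summands form a series in $z$ with coefficients in $\operatorname{End}(J\otimes N)$.

**Definition 4.2.** The family $L$ is a *twist of class $\mu$* if, for every jet module $J$, these coefficients lie in $(\text{image of }U\text{ in }\operatorname{End}J)\otimes\operatorname{End}N$.

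Let $\Omega\cong P/Q$ be the group of rotations of the affine Dynkin diagram. Each $\pi\in\Omega$ acts on $U$ by a Hopf algebra automorphism. By [Be, §§3–4], the braid group element of a fundamental coweight $\omega$ acts as $\tau_\omega$ up to signs. For minuscule $\omega$, it is a product of an element of $\Omega$ and of Lusztig's automorphisms with indices in $I$. So on level 0 modules
$$\pi=\operatorname{Ad}(g)\circ\tau_\nu ,$$
where $g$ is a product of a torus element and of operators $\mathsf B_j$, $j\in I$. As $\pi$ runs over $\Omega$, the weight $\nu$ runs over $P/Q$. Define
$$\varepsilon^\pi_i(z)=g\,\Theta_\nu(z)\in z^{-(\nu,\omega_i)}\operatorname{End}(V_i)[z^{\pm1}].$$

**Proposition 4.2.** *The following are twists.*

1. *$L_i(z)=u$ for $u\in\mathbb T$, of class $0$.*
2. *$L_i(z)=\varepsilon^\pi_i(z)$, of class $-\nu$.*
3. *The action on $N\otimes V_i(z)$ of the universal R-matrix $\mathcal R$ whose second factor lies in the subalgebra generated by $e_j,t_j^{\pm1}$. Here $N$ is any level 0 weight module over the subalgebra generated by $f_j,t_j^{\pm1}$. The class is $0$.*
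4. *The product $L_i(z)L'_i(z)$ on $N\otimes N'$ of two twists. The classes add.*

*Proof.* On a jet module the weight projectors are polynomials in the $K_j$. This gives (1).

For (3), the identity $(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$ shows that $L_{\mathbf i}(\mathbf z)$ is the action of $\mathcal R$ on $N\otimes V_{\mathbf i}(\mathbf z)$. On a jet module, each power of $z$ comes from finitely many terms of $\mathcal R$ and from its Cartan factor.

For (4), note that $(LL')_{\mathbf i}=L_{\mathbf i}L'_{\mathbf i}$.

For (2), compare two operators on $V_{\mathbf i}(\mathbf be^\zeta)$: the tensor product $\varepsilon^\pi_{\mathbf i}(\mathbf be^\zeta)$, and $g\Theta_\nu$ with $\Theta_\nu$ from Lemma 2.2. Both implement $\pi$, the first because $\pi$ commutes with $\Delta$.

They also agree on $v_{\mathbf i}$. Indeed, for a Weyl group element $w$ and $j\in I$, the vectors of weights $w\omega_{i_a}$ are either all killed by $e_j$ or all killed by $f_j$. So by (2.4), $g$ acts on $v_{\mathbf i}$ factor by factor.

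By (F2), $v_{\mathbf i}$ generates the module over the fraction field of $\mathbb C[[\zeta]]$. So the two operators are equal, and $\varepsilon^\pi_{\mathbf i}(z\mathbf be^\zeta)=g\,z^{-\nu}\Theta_\nu$. All coefficients of this series lie in the image of $U$. ∎

**Theorem 2.** *Let $\mathfrak g$ be of type A, D or E, and let $L$ be a twist of class $\mu$ on a space $N$. For every dominant weight $\Lambda$ of level 1, the currents*
$$T_i(z)=\operatorname{tr}_{V_i}\big(L_i(z)\,\mathcal L_i(z)\big)$$
*make $V(\Lambda)\otimes N$ a $\mu$-twisted $\mathsf W_{q_1,q_2}(\mathfrak g)$-module.*

*Proof.* The entries of $L$ commute with those of $\mathcal L$, so
$$T_{\mathbf i}(\mathbf z)=\operatorname{tr}\big(L_{\mathbf i}(\mathbf z)\mathcal L_{\mathbf i}(\mathbf z)\big).$$
The currents are therefore local by Proposition 3.1.

Fix a relation from Definition 4.1. It says that a finite sum $\sum_sc_s\,[\zeta^{\mathbf m_s}]\,T_{\mathbf i_s}(z\mathbf b_se^\zeta)$ vanishes, where $[\zeta^{\mathbf m}]$ denotes a coefficient. For $x\in U$ and $u\in\mathbb T$ put
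$$\vartheta_u(x)=\sum_sc_s\,[\zeta^{\mathbf m_s}]\operatorname{tr}\big(\rho_{\mathbf b_se^\zeta}(x)\,u\,\mathcal L_{\mathbf i_s}(\mathbf b_se^\zeta)\big).$$
This is an operator from $\mathcal H$ to its completion, and its matrix elements are Laurent polynomials in $u$. It depends only on the image of $x$ in $\operatorname{End}J$, for one jet module $J$.

*We claim that $\vartheta_u(x)=0$ for all $u$ and $x$.* Filter $U$ by the number of letters $e_j,f_j$ in a word, and use induction on this number $n$. Theorem 1 gives $\vartheta_u(1)=0$ for all $u$. A monomial in the $t_j^{\pm1}$ can be absorbed into $u$, which settles $n=0$.

Put $\chi_j=\alpha_j(u)$ for $j\in I$ and $\chi_0=\varkappa\,\theta(u)^{-1}$. Then
$$u\rho_{\varkappa\mathbf z}(e_j)=\chi_j\rho_{\mathbf z}(e_j)u,\qquad u\rho_{\varkappa\mathbf z}(f_j)=\chi_j^{-1}\rho_{\mathbf z}(f_j)u.$$
Multiply the intertwining relations of $\mathcal L_{\mathbf i}$ for $e_j$ and $f_j$ by $\rho_{\mathbf z}(x)u$, and take traces. We obtain
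$$\vartheta_u(x)\,e_j+\vartheta_u(e_jx)\,t_j=\chi_j\,\vartheta_u(xe_j)+e_j\,\vartheta_u(xt_j),$$
$$\vartheta_u(t_j^{-1}x)\,f_j+\vartheta_u(f_jx)=\chi_j^{-1}t_j^{-1}\,\vartheta_u(xf_j)+f_j\,\vartheta_u(x).$$
Here the generators outside the brackets act on $\mathcal H$. If $x$ has at most $n-1$ letters, the induction hypothesis reduces these identities to
$$\vartheta_u(e_jx)\,t_j=\chi_j\,\vartheta_u(xe_j),\qquad t_j\,\vartheta_u(f_jx)=\chi_j^{-1}\,\vartheta_u(xf_j).\tag{4.7}$$

Modulo shorter words, a word with $n$ letters is proportional to $x=EFK$, where $E$, $F$, $K$ are monomials in the $e_j$, $f_j$, $t_j^{\pm1}$ respectively. Suppose $E\ne1$, and let $E$ have weight $\eta$ and degree $d$. Then $(\eta,d)\ne(0,0)$.

Use (4.7) to move $E$ to the right end, one letter at a time. The result $FKE$ equals a power of $q$ times $x$, modulo shorter words. So every matrix element of $\vartheta_u(x)$ between weight vectors is annihilated by
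$$q^r-\eta(u)\varkappa^d\qquad\text{for some }r\in\mathbb Z.$$
This Laurent polynomial in $u$ is non-zero: if $\eta=0$, then $d\neq0$ and $\varkappa^d\notin q^{\mathbb Z}$. Hence $\vartheta_u(x)=0$. If $E=1$, move $F$ in the same way. The claim is proved.

Now evaluate the left-hand side of the chosen relation on $V(\Lambda)\otimes N$. Take a matrix element in $N$, and a matrix element $\langle\xi|\cdot|\xi'\rangle$ between homogeneous vectors of $V(\Lambda)$. By Definition 4.2, the matrix element of $L$ acts on $J$ as a series $\sum_rz^rx_r$ with $x_r\in U$. Since $\mathcal L_{\mathbf i}$ is homogeneous, the result is a power of $z$ times
$$\sum_rz^r\langle\xi|\vartheta_1(x_r)|\xi'\rangle=0.\qquad∎$$

**Remark 1.** For $\mathfrak{sl}_2$ the matrix $\varepsilon_1^\pi(z)$ with $\pi\ne1$ is antidiagonal, with entries proportional to $z^{\pm1/2}$. After identifying $V_1$ with its dual and rescaling $z$ and $u$, the twists $u$ and $\varepsilon^\pi$ give Theorems 3 and 4 of [BG2]. For $\mathfrak{sl}_n$, the class $\mu\in\mathbb Z/n$ plays the role of their parameter $n_{tw}$.

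**Remark 2.** For the twists built in Proposition 4.2, the matrix elements of the currents are Laurent polynomials in a fractional power of $q_1$. So a relation among modes whose coefficients are polynomial in $q_1^{\pm1}$, such as (4.5), extends to all $q_1\ne0$.

**Highest weight vectors.** Write $T_i(z)=\sum_rT_{i,r}z^{-r}$.

**Proposition 4.3.** *For the twist $u\varepsilon^\pi$, the module $V(\Lambda)$ has a grading that is bounded below and has finite-dimensional components, such that $T_{i,r}$ lowers the degree by $r$. In particular, vectors of minimal degree are killed by all $T_{i,r}$ with $r>0$.*

*Proof.* Let $w$ be the Weyl group element by which $g$ acts on weights. The automorphism $\pi$ acts on pairs (weight, degree) by $(\eta,d)\mapsto(w\eta,\,d-(\nu,\eta))$. It has finite order, so $\nu$ is orthogonal to the fixed space of $w$. Hence $\nu=(1-w^{-1})\xi$ for some $\xi\in P\otimes\mathbb Q$.

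The matrix $u\varepsilon^\pi_i(z)$ maps weight $\eta$ to weight $w\eta$, with the factor $z^{-(\nu,\eta)}$. The corresponding part of $T_{i,r}$ changes the weight in $V(\Lambda)$ by $(w-1)\eta$ and the energy by $(\nu,\eta)-r$. So it lowers the quantity "energy $+\,(\xi,\text{weight})$" by exactly $r$. This quantity is the required grading, because the energy grows quadratically in the weight. ∎
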